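\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\I}{\mathbf{I}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Short Proof of the Mutual Information\\ and Entropy Power Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rioul's mutual information inequality (MII) says that Gaussian noise reduces the deficit in Shannon's entropy power inequality (EPI). The classical proofs of these inequalities integrate along a Gaussian perturbation. The shorter proof by transport needs regular densities, and reaches general ones through smoothing and a continuity theorem for entropy. We give a proof in which nothing is perturbed or approximated. The derivative of one explicit monotone function with values in $[0,1]$ has integral at most one. This yields an exponential inequality whose logarithm is the EPI, and one conditioning then gives the MII. The argument covers every dimension, needs neither regularity nor moments, and determines the cases of equality.
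\end{abstract}

\begin{IEEEkeywords}
Entropy power inequality (EPI), mutual information inequality (MII), differential entropy, data processing inequality, Gaussianization.
\end{IEEEkeywords}

\section{Introduction}

The \emph{entropy power inequality} (EPI) goes back to Shannon~\cite{Shannon48}. Stam~\cite{Stam59} and Blachman~\cite{Blachman65} established it by means of Fisher information, and Verd\'u and Guo~\cite{VerduGuo06} by means of the minimum mean-square error (MMSE). Other proofs rest on the sharp Young inequality~\cite{Lieb78,DCT91}, on rearrangements~\cite{SV00}, on stochastic calculus~\cite{Lehec13}, or on a doubling argument~\cite{AJN22}. Rioul~\cite[Thm.~1]{Rioul11} obtained the EPI from a \emph{mutual information inequality} (MII), which is the subject of this paper. He later found a proof of the EPI by transport~\cite{Rioul17,Rioul17b}. That proof is the simplest earlier one known to us, and it is the closest to ours.

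Let $X$ and $Y$ be independent with densities $p$ and $q$, and let $r$ be the density of $aX+bY$, where $a,b>0$ and $a^2+b^2=1$. We show that
\begin{equation}\label{exp}
\E\Bigl(\frac{r(aX+bY)}{p(X)^{a^2}\,q(Y)^{b^2}}\;e^{ab\,f(X)\cdot g(Y)}\Bigr)\leq 1
\end{equation}
for explicit functions $f$ and $g$ such that $f(X)$ and $g(Y)$ have zero mean. When a logarithm is moved inside the expectation, the exponent averages to zero by independence, and what remains is the EPI. This approach has the following features:
\begin{itemize}
\item its only computation is one derivative in one real variable;
\item it applies to arbitrary densities as they are, so there is no smoothing step and no continuity or differentiability theorem for entropy;
\item it uses no diffeomorphism and no nonlinear change of variables in an entropy; and
\item it gives the MII for arbitrary distributions, without the finite covariances assumed in~\cite{Rioul11}.
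\end{itemize}

After some preliminaries, Section~\ref{sec-earlier} recalls what the earlier proofs require and which ideas we take from them. Section~\ref{sec-new} contains the proof, which does not depend on Section~\ref{sec-earlier}, and a discussion. Section~\ref{sec-open} raises a question.

\subsection{Notations}

Logarithms are natural, and $x\cdot y$ is the Euclidean inner product. The standard Gaussian density on $\R$ is $\gamma$, and its distribution function is $\Phi$. The law of $X$ is $P_X$, its variance per component is $\sigma_X^2$, and $D$ denotes relative entropy. Throughout, $(a_i)_i$ is a finite family of real numbers with $\sum_i a_i^2=1$. Indices with $a_i=0$ are discarded.

\subsection{Differential Entropy and Mutual Information}

If the random $n$-vector $X$ has density $p$, then $h(X)=-\E\log p(X)$ whenever this expectation exists in $[-\infty,+\infty]$. If $X$ has no density, we put $h(X)=-\infty$. For $X$ with finite covariances,
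\begin{equation}\label{hD}
h(X)=\frac n2\log 2\pi+\frac12\E\|X\|^2-D\bigl(P_X\|\mathcal N(0,\I)\bigr),
\end{equation}
so $h(X)$ exists in $[-\infty,+\infty)$. The same is then true of $h(X|U)=\int h(X|U=u)\,dP_U(u)$ for any random vector $U$. By~\eqref{hD} and the chain rule for relative entropy, we have the usual relations $h(X|U)\leq h(X)$ and, if $h(X)$ is finite,
\begin{equation}\label{Ih}
I(U;X)=h(X)-h(X|U)\in[0,+\infty].
\end{equation}

\subsection{The Entropy Power Inequality (EPI)}

We use the EPI in Lieb's form~\cite{Lieb78}: for independent random $n$-vectors $(X_i)_i$,
\begin{equation}\label{epi}
h\Bigl(\sum_i a_iX_i\Bigr)\geq\sum_i a_i^2\,h(X_i).
\end{equation}
For finite entropies, Shannon's form $e^{2h(\sum_iX_i)/n}\geq\sum_i e^{2h(X_i)/n}$ is~\eqref{epi} written for $(X_i/a_i)_i$, with $a_i^2$ proportional to $e^{2h(X_i)/n}$.

\section{Earlier Proofs Revisited}\label{sec-earlier}

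\subsection{Proofs via Gaussian Perturbation}

The proofs in~\cite{Stam59,Blachman65,VerduGuo06} identify the derivative of an entropy along a Gaussian perturbation with a Fisher information or an MMSE. They compare these derivatives and then integrate. The proof of the MII in~\cite{Rioul11} makes the comparison by data processing and Sato's inequality, without identifying the derivatives. It still needs two analytic facts about $h(X+\sqrt t\,Z)$ for Gaussian $Z$. One is differentiability for $t>0$, quoted from Barron~\cite{Barron86}. The other is
\begin{equation}\label{cont}
\lim_{t\to0^+}h(X+\sqrt t\,Z)=h(X),
\end{equation}
which is deduced from lower semicontinuity of relative entropy when $X$ has finite covariances. Finiteness of $h(X)$ alone does not imply~\eqref{cont}; see~\cite{BC15,GK25}.

\subsection{Proofs via Transport}

Rioul~\cite{Rioul17} writes $X$ and $Y$ as images of Gaussian vectors, rotates the Gaussian pair, conditions on one of its members, and uses concavity of the logarithm on the derivatives of the maps. The complete argument needs:
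\begin{enumerate}
\item the limit~\eqref{cont}, to reduce to smoothed variables;
\item regularity and positivity of the smoothed densities;
\item a triangular diffeomorphism of $\R^n$ onto each distribution; and
\item the change of variables formula for entropy, for both maps and for their conditioned combination.
\end{enumerate}
In~\cite[\S~VI]{Rioul17b} he also runs the maps toward the Gaussian, under the same regularity assumptions. This bounds the entropy of one linear combination given the orthogonal one, a bound that Nair observed to be equivalent to the EPI.

From these papers we take the maps toward the Gaussian, their linear combination, and the mean inequality for their derivatives. That use of the mean inequality already occurs in Barthe's proof of Young's inequality~\cite{Barthe98}. What we add is Lemma~\ref{lem-line} and its consequence~\eqref{exp}, which we have not seen stated before. The lemma contains no entropy, holds for every pair of densities on every line of the given direction, and can be multiplied over coordinates. This is why items 1)--4) can all be dropped. The passage through conditional distribution functions is due to Rosenblatt~\cite{Rosenblatt52} and Knothe~\cite{Knothe57}. Applying the EPI to conditional laws is a standard device; see, e.g.,~\cite{Bergmans74}.

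\section{A New Proof of the MII and the EPI}\label{sec-new}

\subsection{The Mutual Information Inequality (MII)}

The following statement contains~\cite[Thm.~1]{Rioul11}.

\begin{theorem}[MII]\label{th}
Let $(X_i)_i$ be independent random $n$-vectors with arbitrary distributions, and let $\sum_ia_i^2=1$. If $Z$ is a Gaussian $n$-vector, possibly degenerate, independent of $(X_i)_i$, then
\begin{equation}\label{mii}
I\Bigl(\sum_i a_iX_i+Z;Z\Bigr)\leq\sum_i a_i^2\,I(X_i+Z;Z).
\end{equation}
When the $X_i$ have finite covariances, the EPI~\eqref{epi} holds, and it is implied by~\eqref{mii}.
\end{theorem}

From real analysis we use Lebesgue's differentiation theorem~\cite[Ch.~5]{Royden88}: the distribution function $F$ of a density $p$ satisfies $F'=p$ a.e., and a nondecreasing function $H$ from an interval into $[0,1]$ is differentiable a.e., with $\int H'\leq1$.

Define the \emph{Gaussianizer} of a density $p$ on $\R$ by $f=\Phi^{-1}\circ F$ on the open interval $\Omega_p=\{0<F<1\}$. Outside $\Omega_p$, where $p=0$ a.e., put $f=0$. On $\Omega_p$ the function $f$ is nondecreasing, and
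\begin{equation}\label{fprime}
f'=p/\gamma(f)\quad\text{a.e.}
\end{equation}
If $X$ has density $p$, then $F(X)$ is uniform on $(0,1)$ because $F$ is continuous. Hence $f(X)$ is standard Gaussian.

\begin{lemma}[Line Inequality]\label{lem-line}
Let $p,q$ be densities on $\R$ with Gaussianizers $f,g$. Let $a,b>0$ with $a^2+b^2=1$, and put
\begin{equation}\label{k}
k(x,y)=p(x)^{b^2}q(y)^{a^2}e^{ab\,f(x)\cdot g(y)}.
\end{equation}
Then, for every $s$,
\begin{equation}\label{line}
\int k(as+bt,\,bs-at)\,dt\leq1.
\end{equation}
\end{lemma}

\begin{proof}
Write $x=as+bt$ and $y=bs-at$. The values of $t$ for which $x\in\Omega_p$ and $y\in\Omega_q$ form an open interval $J$, possibly empty, outside which the integrand vanishes a.e. On $J$ the function
\[
H(t)=\Phi\bigl(bf(x)-ag(y)\bigr)
\]
is nondecreasing with values in $[0,1]$, so $\int_JH'\leq1$. By the arithmetic-geometric mean inequality and~\eqref{fprime}, a.e.\ on $J$,
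\begin{subequations}
\begin{align}
H'&=\gamma(bf-ag)\,\bigl(b^2f'+a^2g'\bigr)\\
&\geq\gamma(bf-ag)\,\Bigl(\frac{p}{\gamma(f)}\Bigr)^{b^2}\Bigl(\frac{q}{\gamma(g)}\Bigr)^{a^2}\label{amgm}\\
&=k(x,y),
\end{align}
\end{subequations}
where the last step is the identity $b^2f^2+a^2g^2-(bf-ag)^2=2abfg$.
\end{proof}

\begin{lemma}[EPI]\label{lem-epi}
If the entropies of the independent random $n$-vectors $(X_i)_i$ exist and exceed $-\infty$, then $h(\sum_ia_iX_i)$ exists and~\eqref{epi} holds.
\end{lemma}

\begin{proof}
Signs can be absorbed into the $X_i$, so let all $a_i>0$. With $a=(1-a_m^2)^{1/2}$ we have $\sum_{i\leq m}a_iX_i=a\sum_{i<m}(a_i/a)X_i+a_mX_m$. By induction it therefore suffices to treat two terms, $S=aX+bY$. Let $p,q,r$ be the densities of $X,Y,S$.

Write $p(x)=\prod_{j=1}^np_j(x_j|x_1,\dots,x_{j-1})$, where each factor is a Borel function and is a density in $x_j$ for all values of the earlier coordinates. Let $f_j(x)$ be the Gaussianizer of this density, evaluated at $x_j$. Then $f_j(X)$ is standard Gaussian given the earlier coordinates of $X$, and so also unconditionally. Put $f=(f_j)_j$, and define $g$ from $q$ in the same way. By independence, $f(X)\cdot g(Y)$ is integrable and has mean zero.

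Define $k$ on $\R^n\times\R^n$ by~\eqref{k}. Fix $s\in\R^n$ and substitute $x=as+bt$, $y=bs-at$. Then $k$ is a product of $n$ factors. The $j$th depends only on $t_1,\dots,t_j$, and its integral in $t_j$ is at most $1$ by Lemma~\ref{lem-line}. Integrating in the order $t_n,\dots,t_1$ proves~\eqref{line} in $\R^n$. Now multiply by $r(s)$ and integrate in $s$. The substitution is an orthogonal linear map with $s=ax+by$, so
\[
\iint r(ax+by)\,k(x,y)\,dx\,dy\leq1.
\]
This is~\eqref{exp}; that is, $\E L\leq1$ for the a.s.\ positive variable $L=r(S)\,k(X,Y)/\bigl(p(X)q(Y)\bigr)$. Since $-\log L\geq1-L$,
\begin{equation}\label{logs}
-\log r(S)\geq-a^2\log p(X)-b^2\log q(Y)+ab\,f(X)\cdot g(Y)+(1-L).
\end{equation}
Each term on the right has an integrable negative part. Taking expectations shows that $h(S)$ exists and that $h(S)\geq a^2h(X)+b^2h(Y)$.
\end{proof}

In particular,~\eqref{epi} holds whenever the $X_i$ have finite covariances: either the lemma applies, or the right-hand side is $-\infty$.

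\begin{proof}[Proof of Theorem~\ref{th}]
Translating $Z$ changes nothing, and a constant $Z$ makes both sides zero. So let $Z$ be the image of a standard Gaussian vector under an injective linear map $\A$. Take copies $(G_i)_i$ of that vector, independent of each other and of $(X_i)_i$, and put
\[
Y_i=X_i+\A G_i,\qquad G=\sum_ia_iG_i.
\]
Then $G$ is standard Gaussian and $\sum_ia_iY_i=\sum_ia_iX_i+\A G$. The pairs $(G_i,Y_i)$ are independent. Given $(Y_i)_i=(y_i)_i$, the $G_i$ are therefore independent with laws $P_{G_i|Y_i=y_i}$, which a.s.\ have finite covariances. Applying~\eqref{epi} to these laws and averaging gives
\begin{equation}\label{cond}
h\bigl(G|(Y_i)_i\bigr)\geq\sum_ia_i^2\,h(G_i|Y_i).
\end{equation}
By data processing, then by~\eqref{Ih},~\eqref{cond} and $h(G)=h(G_i)$,
\begin{align*}
I\Bigl(\sum_ia_iX_i+Z;Z\Bigr)&=I\Bigl(\sum_ia_iY_i;G\Bigr)\leq I\bigl((Y_i)_i;G\bigr)\\
&\leq\sum_ia_i^2\bigl(h(G_i)-h(G_i|Y_i)\bigr)=\sum_ia_i^2\,I(X_i+Z;Z).
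\end{align*}
This proves~\eqref{mii}.

The EPI has already been proved. To see that~\eqref{mii} also implies it, we let the noise grow, as in~\cite{Rioul11}. We may assume that the $h(X_i)$ are finite. Put $S=\sum_ia_iX_i$ and take $Z\sim\mathcal N(0,\tau\I)$. By~\eqref{Ih}, $I(X+Z;Z)=h(X+Z)-h(X)$ for $X=S$ and for $X=X_i$. Thus~\eqref{mii} gives
\[
h(S)-\sum_ia_i^2h(X_i)\geq h(S+Z)-\sum_ia_i^2h(X_i+Z)\geq-\frac n2\sum_ia_i^2\log\Bigl(1+\frac{\sigma_{X_i}^2}{\tau}\Bigr),
\]
because $h(S+Z)\geq h(Z)$ and a white Gaussian vector maximizes entropy for a given variance. Let $\tau\to\infty$.
\end{proof}

\subsection{Insights and Discussions}

\subsubsection{Relationship to Earlier Proofs}
The integrand of~\eqref{line} can be read as a guess for the conditional density of $bX-aY$ given $aX+bY=s$. For standard Gaussian $X$ and $Y$ it equals $\gamma(t)$, and the guess is exact. A guess need only have mass at most one to bound a conditional entropy from above. The proofs in~\cite{Rioul17,Rioul17b} compute entropies exactly under a change of variables, which is why they need smooth invertible maps. Here $f_j$ may be constant on intervals of $x_j$ and merely measurable in the other coordinates. The logical order is the reverse of that in~\cite{Rioul11}: the MII comes from the EPI for the posterior laws of the noise.

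\subsubsection{The Equality Case}
Suppose that $h(X)$ and $h(Y)$ are finite and that $h(S)=a^2h(X)+b^2h(Y)$. Then $\E L=1$ by~\eqref{logs}, so~\eqref{line} is an equality for $P_S$-almost every $s$. The integral of the first factor of $k$ in $t_1$ must then equal $1$. We restrict attention to first coordinates and drop the index. Equality in~\eqref{amgm} gives, for $P_S$-almost every $s$,
\begin{equation}\label{eq}
f'(as+bt)=g'(bs-at)\quad\text{for a.e. }t\in J.
\end{equation}
Hence $f'(X)=g'(Y)$ a.s., and by independence both equal a constant $c>0$. By~\eqref{fprime}, $f'$ and $g'$ take only the values $0$ and $c$, a.e. Being locally absolutely continuous, $f$ and $g$ are thus Lipschitz on $\Omega_p$ and $\Omega_q$. They map these intervals onto $\R$, so $\Omega_p=\Omega_q=J=\R$.

Now~\eqref{eq} says that $f'(x)=g'((s-ax)/b)$ for a.e.\ $x$, for uncountably many $s$. The periods of the bounded function $g'$, up to null sets, therefore form a dense subgroup of $\R$. So $g'$ is a.e.\ constant, and $f'=g'=c$ a.e. The first coordinates of $X$ and $Y$ are thus Gaussian with variance $c^{-2}$. A common rotation of $X$ and $Y$ gives the same conclusion in every direction. Hence $X$ and $Y$ are Gaussian with identical covariances. For two or more summands with finite entropies, any one can be placed last in the induction, so equality in~\eqref{epi} makes each $X_i$ Gaussian with the covariance of $\sum_ia_iX_i$.

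Finally, suppose that~\eqref{mii} is an equality between finite numbers, with nondegenerate $Z$ and at least two summands. Then~\eqref{cond} is an equality. For almost every $(y_i)_i$, the laws $P_{X_i|Y_i=y_i}$ are therefore Gaussian with a common covariance. By Bayes' rule they are proportional to $p_Z(y_i-x)\,dP_{X_i}(x)$, where $p_Z$ is the density of $Z$. Dividing by $p_Z(y_i-x)$ shows that the $X_i$ are Gaussian with identical covariances. Conversely, such vectors give equality in both~\eqref{epi} and~\eqref{mii}.

\subsubsection{On the Moment Assumptions}
Neither Lemma~\ref{lem-epi} nor its equality case uses moments of the $X_i$. Both are known in this generality. The inequality can be reached by truncation~\cite{BC15}. The equality case was settled only recently, in~\cite{GK25} for $n=1$ and in~\cite{EGK26} for all $n$, by extending~\eqref{cont} and de Bruijn's identity beyond finite variance. Those extensions are not needed here.

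\section{Open Questions}\label{sec-open}

Artstein, Ball, Barthe and Naor~\cite{ABBN04} and Madiman and Barron~\cite{MB07} extended the EPI to sums over overlapping subsets of the variables. Our correction term $f(X)\cdot g(Y)$ has mean zero because the two summands are independent, and overlapping sums are not. We do not know whether an inequality like~\eqref{exp} gives an equally short proof in that setting.

\end{document}
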